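# Thermal gauge theories restricted to $N$ loops by Lagrange multiplier fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lagrange multiplier fields are known to stop the loop expansion of Yang–Mills theory and quantum gravity at one loop. We extend this mechanism to any order $N$. We give a local action, with $4N(N+1)$ copies of the usual fields, in which every Green function has a terminating loop expansion. At any temperature, its physical Green functions equal the usual ones through $N$ loops, without doubling, and receive no further corrections. The counterterms of the first $N$ orders make them finite. We also show that the bound obtained on the number of loops is optimal for theories with finitely many fields.

## I. INTRODUCTION

The perturbative quantization of the Einstein–Hilbert (EH) action produces new ultraviolet divergences as the number of loops grows. They appear at one loop in the presence of matter [1] and at two loops in pure gravity [2]. Their removal to all orders calls for an unlimited set of invariants [3]. One may respond by adding higher derivatives to the action [4], or by regarding general relativity as an effective theory [5].

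Another response is to make the loop expansion stop. A Lagrange multiplier (LM) field which imposes the classical field equations leaves only tree and one-loop diagrams [6,7]. Brandt *et al.* [8] showed that this remains true at finite temperature, in both Yang–Mills (YM) theory and gravity, and that the one-loop thermal terms come out twice as large as usual. The doubling was later removed by ghosts of Lee–Yang type [9], and the coupling to matter has been studied in Refs. [10]. These theories agree with the usual ones through one loop at best. They miss, for instance, the first interaction correction to the pressure of a gluon gas.

Here we obtain agreement through any prescribed number $N$ of loops, with nothing beyond. We add to the action of Ref. [8] finitely many *layers* of fields. In each layer, multipliers impose a linear field equation whose source is built from Gaussian fields and from the next layer. The physical Green functions are defined as the response of a local operator to an external source.

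The closest method known to us is stochastic quantization [11], particularly when the Langevin equation is solved order by order [12,13]. That method requires a fictitious time and an equilibrium limit, neither of which occurs here. Finster and Tolksdorf [14] generated loops in four dimensions from classical equations with a random background, but found that the expansion was not equivalent to the quantum one. The idea of sorting the vertices of a graph by their distance from a root comes from Penrose's work on cluster expansions [15].

In Sec. II we construct the theory in the YM case, prove its properties and apply it to the gluon self-energy and the pressure. In Sec. III we carry the construction over to gravity. In Sec. IV we determine how far a loop expansion can be truncated. Sec. V discusses the results and their limitations. All statements are perturbative.

## II. THERMAL YANG–MILLS THEORY WITH LAYERS OF LM FIELDS

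We use the imaginary time formalism, with $0\le\tau\le1/T$. Let $\phi=(A,c,\bar c)$ collect the gauge field and the ghosts. In the Feynman gauge,

$$
S[\phi]=\int d^4x\left[\tfrac14 f^a_{\mu\nu}f^a_{\mu\nu}+\tfrac12(\partial\cdot A^a)^2+\partial_\mu\bar c^aD^{ab}_\mu c^b\right].\tag{2.1}
$$

A dot between multiplets includes the sum over indices and the integral over $x$. We write $a\cdot S'[\phi]$ for the derivative of $S$ along $a$, and set $K=S''[\phi]$ and $\Delta=K^{-1}$. Every field introduced below is a copy of the whole multiplet $\phi$, with the same statistics and thermal boundary conditions. Thus $a\cdot Kb$ is symmetric, and no Grassmann signs need be displayed.

Let $S_\ell$ be the counterterms of order $\ell\ge1$. Let $O=O_0$ be a local operator, with counterterms $O_\ell$. In the usual theory, its expectation value in the presence of a source is

$$
\frac{\int{\cal D}\phi\,\big(\sum_\ell\hbar^\ell O_\ell\big)\,e^{-(S+\sum_\ell\hbar^\ell S_\ell-J\cdot\phi)/\hbar}}{\int{\cal D}\phi\,e^{-(S+\sum_\ell\hbar^\ell S_\ell-J\cdot\phi)/\hbar}}=\sum_{L\ge0}\hbar^LO^{(L)}[J].\tag{2.2}
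$$

For $O=\phi$, the derivatives of $O^{(L)}$ with respect to $J$ give all the connected $L$-loop Green functions.

To expand Eq. (2.2), put $\hbar=s^2$, replace $\phi$ by $\phi+sq$, and define

$$
\begin{aligned}
V(q)&=\frac{S[\phi+sq]-S[\phi]-s\,q\cdot S'[\phi]}{s^2}-\frac12q\cdot Kq+\sum_{\ell\ge1}s^{2\ell-2}\big(S_\ell[\phi+sq]-S_\ell[\phi]\big),\\
O(s;q)&=\sum_{\ell\ge0}s^{2\ell}O_\ell[\phi+sq].
\end{aligned}\tag{2.3}
$$

A term of $V$ with $m$ fields $q$ and counterterm order $\ell$ carries the power $s^{m-2+2\ell}$, which is always positive. Let $\phi_c[J]$ be the perturbative solution of $S'[\phi]=J$, and let $\langle\cdots\rangle_V$ be the normalized average with weight $\exp[-\frac12q\cdot Kq-V(q)]$ at $\phi=\phi_c$. Then

$$
\sum_Ls^{2L}O^{(L)}[J]=\langle O(s;q)\rangle_V .\tag{2.4}
$$

We now fix $N\ge1$ and introduce the action

$$
\begin{aligned}
I_N={}&S[\phi]-J\cdot\phi+\lambda\cdot\big(S'[\phi]-J\big)+\frac12\sum_{d=0}^{2N-1}b_d\cdot Kb_d\\
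&+\sum_{d=1}^{2N-1}\Big[u_d\cdot Kv_d+\sum_{k=1}^{2N-d}p_{d,k}\cdot\big(Ky_{d,k}+U_{d,k}\big)\Big].
\end{aligned}\tag{2.5}
$$

The terms containing only $\phi$ and $\lambda$ form the action of Ref. [8]. The index $d$ labels the layers, and the $p_{d,k}$ are new multipliers. Writing $[s^k]$ for the coefficient of $s^k$, we have set

$$
U_{d,k}=[s^k]\int_0^1dt\;V'(t\,u_d+r_d),\tag{2.6}
$$

$$
r_d=b_d+v_{d+1}+y_{d+1}(s),\qquad y_d(s)=\sum_{k=1}^{2N-d}s^k\,y_{d,k},\tag{2.7}
$$

with $v_{2N}=y_{2N}=0$. The number of multiplets is

$$
2+2N+2(2N-1)+2N(2N-1)=4N(N+1).
$$

The parameters $s$ and $t$ only abbreviate a finite sum of local terms. For the action (2.1), apart from counterterms,

$$
\int_0^1dt\,V'(tu+r)=\frac s2\,S'''\Big(r^2+ur+\frac{u^2}3\Big)+\frac{s^2}6\,S''''\Big(r^3+\frac32ur^2+u^2r+\frac{u^3}4\Big).\tag{2.8}
$$

The path integral has weight $e^{-I_N}$, with the multipliers integrated along imaginary directions. Each operator $O$ of the usual theory is represented by the local operator

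$$
\hat O=\sum_{L=0}^N\hbar^L\,[s^{2L}]\,O(s;r_0),\tag{2.9}
$$

where $\hbar$ merely keeps track of the order. In particular, the physical field is a linear combination of elementary ones,

$$
\hat\phi=\phi+\sum_{L=1}^N\hbar^L\,y_{1,2L-1}.\tag{2.10}
$$

By *physical Green functions* we mean $\langle\hat O\rangle_J$ and its derivatives with respect to $J$. These are the connected correlators of one $\hat O$ with any number of fields $\phi+\lambda$.

### A. Termination of the loop expansion

We treat the term $S[\phi]$ in Eq. (2.5), including its quadratic part, as an interaction. The only propagators are then

$$
\langle\phi\lambda\rangle=\langle b_db_d\rangle=\langle u_dv_d\rangle=\langle y_{d,k}\,p_{d,k}\rangle=\Delta_0,\tag{2.11}
$$

where $\Delta_0$ is the usual free thermal propagator. Assign the weights

$$
w(\phi)=0,\quad w(\lambda)=2,\quad w(b)=w(u)=w(v)=1,\quad w(y_{d,k})=1+k,\quad w(p_{d,k})=1-k .
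$$

The two ends of each propagator have total weight 2.

A vertex of counterterm order $\ell$ has weight $2-2\ell$, provided we count $S[\phi]$ as having $\ell=1$. This needs checking only for $p_{d,k}\cdot U_{d,k}$. Take a term of $V$ with $m$ fields $q$, and suppose that some of the $m-1$ legs of $V'$ are fields $y_{d+1,k_i}$. Then $k=m-2+2\ell+\sum_ik_i$, and the weight is

$$
(1-k)+(m-1)+\sum_ik_i=2-2\ell .
$$

Consider a connected diagram with $n_V$ vertices and $n_I$ internal lines, contributing to a correlator of fields with weights $w_a$. Adding the weights in two ways gives

$$
\sum_{\rm vertices}(2-2\ell)=2n_I+\sum_a(2-w_a).
$$

Since the number of loops is $L=n_I-n_V+1$, it follows that

$$
L+\sum_{\rm vertices}\ell=1+\frac12\sum_a(w_a-2).\tag{2.12}
$$

The fields $y$ have weight at most $2N$, and all the others have weight at most 2. Hence *a connected diagram with $e$ external $y$ fields obeys*

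$$
L\le1+e\,(N-1).\tag{2.13}
$$

Every Green function therefore has a terminating loop expansion, at any temperature. For the physical Green functions of $\hat\phi$ we have $e\le1$, so no diagram with more than $N$ loops can be drawn.

### B. Agreement with the usual theory

We next show that the surviving diagrams have their usual values.

The integral over $\lambda$ sets $\phi=\phi_c[J]$. The integrals over the $p_{d,k}$ set

$$
y_d(s)=-\Delta\int_0^1dt\,V'(tu_d+r_d)+{\cal O}(s^{2N-d+1}).\tag{2.14}
$$

These equations are triangular, because the right-hand side contains only $y_{d+1}$. Their Jacobian is a power of ${\rm Sdet}\,K$. Like the Jacobian from the $\lambda$ integral, it depends only on $\phi_c$ and cancels in normalized expectation values. This is why no doubling will occur. What remains is a Gaussian average $\langle\cdots\rangle_0$, whose only contractions are $\langle b_db_d\rangle_0=\langle u_dv_d\rangle_0=\Delta$.

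In the usual theory, the shift $q\to q+\Delta j$ gives the integrated Schwinger–Dyson equation

$$
\langle e^{j\cdot q}\rangle_V=e^{\frac12j\cdot\Delta j}\,\big\langle e^{V(q)-V(q+\Delta j)}\big\rangle_V .\tag{2.15}
$$

Each layer performs one iteration of this equation. More precisely, for every polynomial $f$,

$$
\langle f(r_d)\rangle_0=\langle f(q)\rangle_V+{\cal O}(s^{2N-d}).\tag{2.16}
$$

We prove this by descending induction. It holds for $d=2N-1$, since $r_{2N-1}=b_{2N-1}$ and $V={\cal O}(s)$.

Suppose that it holds for some $d\ge1$, and consider $r_{d-1}=b_{d-1}+v_d+y_d(s)$. The field $r_d$ does not depend on $b_{d-1}$, $u_d$ or $v_d$, so we may average over these three first. The average over $b_{d-1}$ gives $e^{j\cdot\Delta j/2}$. The average over $u_d$ and $v_d$ is done with

$$
\langle e^{j\cdot v_d}F(u_d)\rangle_0=F(\Delta j).
$$

Using Eq. (2.14), we obtain, up to terms of order $s^{2N-d+1}$,

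$$
\begin{aligned}
\langle e^{j\cdot r_{d-1}}\rangle_0&=e^{\frac12j\cdot\Delta j}\Big\langle\exp\Big[-\int_0^1dt\,(\Delta j)\cdot V'(t\Delta j+r_d)\Big]\Big\rangle_0\\
&=e^{\frac12j\cdot\Delta j}\,\big\langle e^{V(r_d)-V(r_d+\Delta j)}\big\rangle_0 .
\end{aligned}\tag{2.17}
$$

The last exponential is $1+{\cal O}(s)$, with a polynomial in $r_d$ at each order in $s$. By Eq. (2.16), we may therefore replace $r_d$ by $q$, and $\langle\cdots\rangle_0$ by $\langle\cdots\rangle_V$, with an error of order $s^{2N-d+1}$. Equation (2.15) turns the result into $\langle e^{j\cdot q}\rangle_V$. Expanding in $j$ gives Eq. (2.16) for $d-1$, which completes the induction.

Finally, the part of $O(s;q)$ which depends on $q$ is of order $s$. Thus Eq. (2.16) with $d=0$ reproduces Eq. (2.4) through order $s^{2N}$. We arrive at our main result, which is exact and holds at every temperature:

$$
\boxed{\;\langle\hat O\rangle_J=\sum_{L=0}^N\hbar^L\,O^{(L)}[J]\;}\tag{2.18}
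$$

The equality also holds diagram by diagram, before any loop sum or integral is done. To see this, place $\hat O$ in layer 0 and each vertex $p_{d,k}\cdot U_{d,k}$ in layer $d$. Lines join equal or adjacent layers, and every vertex has exactly one $p$ leg, which leads to the preceding layer. The layer of a vertex is therefore its distance from $\hat O$.

For a given Wick contraction of the usual theory, the layers are thus fixed. At a vertex with $n$ lines to the preceding layer, the only freedom is which of these is the $py$ line. The other $n-1$ are $uv$ lines, so each of the $n$ choices has weight $\int_0^1t^{n-1}dt=1/n$. The label $k$ of each $py$ line is then fixed, being the power of $s$ carried by the branch of $py$ lines beyond it. For $L\le N$ this power is at most $2N-d$, because $\hat O$ and the $d-1$ intervening vertices each carry at least one power of $s$. All the required fields are therefore present in Eq. (2.5), and each usual diagram appears with total weight one.

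Consequently, Eq. (2.18) is valid in dimensional regularization and with any infrared prescription for the usual diagrams. It has two further consequences.

1. The zero-temperature counterterms also renormalize the usual thermal Green functions [16]. Hence those of order $\ell\le N$ make the physical Green functions ultraviolet finite at all temperatures.
2. The Slavnov–Taylor identity $J\cdot\langle\delta_{\rm BRST}\phi\rangle_J=0$ is linear in the expectation values and holds at each order of the usual theory. It is therefore obeyed exactly by the hatted operators. For the same reason, gauge invariant operators have gauge independent expectation values at $J=0$.

As a check, take $S=\phi^2/2+g\phi^3/6$ in zero dimensions, with $J=0$ and $N=2$. Equations (2.8) and (2.14) give, to the required order,

$$
\langle r_1^2\rangle_0=1+2\langle v_2y_2\rangle_0+\langle y_2^2\rangle_0=1+\tfrac12s^2g^2+\tfrac34s^2g^2 .
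$$

Since $\langle y_1\rangle_0=-\frac12sg\langle r_1^2\rangle_0$, we find $\langle\hat\phi\rangle=-\frac12\hbar g-\frac58\hbar^2g^3$. These are the usual one- and two-loop terms.

### C. The gluon self-energy and the pressure

Consider the case $N=2$, which has 24 multiplets. If $\Pi_1$ and $\Pi_2$ are the usual one- and two-loop thermal self-energies, the complete gluon propagator is

$$
\frac{\delta\langle\hat A\rangle}{\delta J}\bigg|_{J=0}=\Delta_0-\hbar\,\Delta_0\Pi_1\Delta_0+\hbar^2\big(\Delta_0\Pi_1\Delta_0\Pi_1\Delta_0-\Delta_0\Pi_2\Delta_0\big).\tag{2.19}
$$

The one-loop term comes from $\langle y_{1,1}\rangle=-\Delta\big(\frac12S'''\Delta+S_1'\big)$, which displays the ordinary symmetry factor $1/2$. The static limit of $\Pi_1$ thus gives the usual screening parameter [16],

$$
m^2=\tfrac13\,C_Ag^2T^2,\tag{2.20}
$$

which is half the value found in Ref. [8].

We define the pressure through the stress tensor, $P=\langle\hat T_{11}\rangle$. Inserting the known two-loop result [17] into Eq. (2.18), and setting $\hbar=1$, we obtain

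$$
P=D_A\,T^4\left(\frac{\pi^2}{45}-\frac{g^2C_A}{144}\right),\tag{2.21}
$$

where $D_A$ is the dimension of the gauge group. In the $N=2$ theory this expression has no perturbative corrections. The second term is absent from the theories of Refs. [6–10].

For $N\ge3$ the pressure inherits the infrared problems of the unresummed expansion. Since the derivation did not use the form of $S$, one may add a Debye mass to $S$ and subtract it in $S_1$, as in Ref. [18].

## III. THERMAL QUANTUM GRAVITY WITH LAYERS OF LM FIELDS

We now take $\phi=(h,c,\bar c)$, with $\sqrt g\,g^{\mu\nu}=\delta^{\mu\nu}+\kappa h^{\mu\nu}$ and $\kappa^2=16\pi G$, and

$$
S=-\frac1{\kappa^2}\int d^4x\,\sqrt g\,R+S_{\rm fix}+S_{\rm ghost},\tag{3.1}
$$

in the de Donder gauge. Matter fields may be included in $\phi$.

This action is not polynomial in $h$, but Eq. (2.6) involves only finitely many of its derivatives. With $S_0=S$, the coefficients of $V$ are

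$$
[s^k]\,V(q)=\sum_{0\le\ell\le(k+1)/2}\frac{S_\ell^{(k+2-2\ell)}[\phi]\;q^{\,k+2-2\ell}}{(k+2-2\ell)!},\tag{3.2}
$$

and only $1\le k\le2N-1$ occurs. Hence $I_N$ is local, and polynomial of degree at most $2N+1$ in the layer fields. It contains no counterterm of order higher than $N$.

Sections II A and II B used only the locality of $S$ and the invertibility of $K$. Equations (2.13) and (2.18) therefore hold in gravity as well. In particular, the tree term of Eq. (2.18) is that of general relativity.

In pure gravity, the order $\ell$ divergences of the usual theory are removed by invariants with $2\ell+2$ derivatives, together with field redefinitions [3]. There are finitely many such invariants with $\ell\le N$. Thus *for every $N$, finitely many gravitational couplings make the physical Green functions ultraviolet finite to all orders and at all temperatures.*

For $N=2$, the one-loop terms are topological or vanish on shell [1]. The only new coupling that survives on shell multiplies the two-loop invariant [2]

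$$
\int d^4x\,\sqrt g\;R^{\mu\nu}{}_{\alpha\beta}R^{\alpha\beta}{}_{\rho\sigma}R^{\rho\sigma}{}_{\mu\nu}.\tag{3.3}
$$

At $T>0$ the graviton has a nonzero one-point function in flat space, so connected diagrams contain tadpoles at zero momentum. Because the agreement holds for each integrand, they can be treated exactly as in the usual theory. For example, they may be cancelled by finite terms in $S_\ell$ which are linear in $h$. The $N=2$ graviton propagator then has the form (2.19). The leading $T^4$ terms of the one-loop two- and three-graviton functions are half of those in Ref. [8], and the usual two-loop thermal terms are now present.

## IV. LIMITS ON THE TRUNCATION OF THE LOOP EXPANSION

For $N=1$, the bound (2.13) is independent of the external legs. For $N\ge2$ it grows with $e$. Moreover, by Eq. (2.12), the partition function of $I_N$ contains only tree and one-loop terms. Its one-loop term is $4N(N+1)$ times the usual one. Ghosts of the kind used in Ref. [9] reduce this factor to one without affecting Eq. (2.18), but they supply no higher loops. We now examine whether a different action could avoid these features.

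### A. Individual diagrams

Consider any theory with a finite number $n$ of field components, of either statistics and with kinetic terms of either sign. By the integrand of a diagram we mean its integrand summed over the fields on the internal lines.

Let $\gamma$ be a connected diagram with $L\ge2$ loops, bosonic external legs and a nonzero integrand. Cut a line which belongs to a loop, and join $e$ copies of the result into a ring $\gamma_e$. This ring is connected and has $1+e(L-1)$ loops.

Fix momenta at which the integrand of $\gamma$ is nonzero, and use the same momenta in each copy. The cut diagram, together with the propagator of the cut line, is a matrix $X$ of size at most $n$. Up to a sign, the integrand of $\gamma_e$ is

$$
{\rm Str}\,X^e=\sum_im_i\,x_i^{\,e}.\tag{4.1}
$$

Here the $x_i$ are the distinct nonzero eigenvalues of $X$, and $m_i$ is the bosonic minus the fermionic multiplicity of $x_i$.

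If Eq. (4.1) vanished for $n$ consecutive values of $e\ge1$, the nonvanishing of the Vandermonde determinant would force every $m_i$ to be zero. Then ${\rm Str}\,X=0$, contrary to assumption. Hence *among any $n$ consecutive rings $\gamma_e$, at least one has a nonzero integrand.* The underlying fact, that a nilpotent map has zero trace, was used for a similar purpose in two-dimensional topological theories [19].

It follows that a theory with finitely many fields, whose integrands all vanish beyond a fixed order, has no nonzero integrand beyond one loop. It also follows that the bound (2.13) is optimal. Any such theory with a nonzero $N$-loop diagram having one leg of a given type has nonzero diagrams with $e$ such legs and $1+e(N-1)$ loops, for infinitely many $e$.

### B. Cancellations between diagrams

Different diagrams of the same order might still cancel one another. We can exclude this when the theory is regularized to have finitely many modes $x^i$, commuting or anticommuting.

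Let the action be a polynomial in the modes, independent of $\hbar$, with a nondegenerate stationary point at $x=0$. Write the expansion about this point as $\ln Z=\sum_L\hbar^{L-1}F_L$. We shall show that *if $F_L=0$ for all large $L$, then $F_L=0$ for all $L\ge2$.* The action may include sources for the commuting modes. A different finiteness problem, for the series $Z$ rather than its logarithm, is studied in Ref. [20].

Let ${\cal R}$ be the subring of $\mathbb C$ generated by $1/2$, the coefficients of the action and the entries of $\Delta$. Suppose that the lowest interaction has degree $m\ge3$. It can be written as $x\cdot M(x)$, with coefficients in ${\cal R}$, by taking one factor out of each monomial. The substitution $x\to x-\Delta M(x)$ removes this interaction and creates only terms of higher degree.

Repeating this step gives a formal change of variables $x=\xi+{\cal O}(\xi^2)$, with coefficients in ${\cal R}$, which makes the action quadratic. Therefore

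$$
\exp\sum_{L\ge2}\hbar^{L-1}F_L=\Big\langle{\rm Sdet}\,\frac{\partial x}{\partial\xi}\Big\rangle,\qquad\langle\xi\,\xi\rangle=\hbar\Delta .\tag{4.2}
$$

The superdeterminant has coefficients in ${\cal R}$, and Wick's theorem involves no division. So every coefficient of the series (4.2) lies in ${\cal R}$.

Suppose now that the exponent is a nonzero polynomial, with lowest term $a\hbar^j$. Enlarge ${\cal R}$ by its coefficients and by $1/a$, which leaves ${\cal R}$ finitely generated. For a prime $\nu$, the coefficient of $\hbar^{j\nu}$ in Eq. (4.2) has the form

$$
\frac{a^\nu}{\nu!}+\sum_{i<\nu}\frac{a_i}{i!},\qquad a_i\in{\cal R}.\tag{4.3}
$$

Multiplying by $(\nu-1)!\,a^{-\nu}$ shows that $1/\nu\in{\cal R}$ for every prime $\nu$. But the quotient of a finitely generated ring by a maximal ideal is a finite field, in which some prime vanishes and so cannot be invertible. This contradiction proves the statement.

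The argument does not exclude cancellations which arise only in the limit of infinitely many modes.

### C. Infinitely many fields

With infinitely many fields, the partition function itself can be truncated at any $N\ge2$, by a BRST invariant action. Write the usual $\ln Z[J]$ as $W(\hbar)=\sum_L\hbar^{L-1}W_L$.

To the usual theory add one block for each $j\ge N$. The block consists of $j$ copies $\phi_z$, labelled by the roots of $z^j=x_j$, with action $\sum_z(S[\phi_z]-J\cdot\phi_z)/z$ and with $\hbar\to z\hbar$ in the counterterms. The numbers $x_j$ are real, and the block is omitted if $x_j=0$. It contributes

$$
\sum_zW(z\hbar)=j\,W_1+j\sum_{i\ge1}x_j^{\,i}\,\hbar^{ij}\,W_{ij+1}.\tag{4.4}
$$

The term $jW_1$ is cancelled by including in the block an LM sector with action $\lambda\cdot(S'-J)+\frac12\omega_{\alpha\beta}\,\xi^\alpha\cdot K\xi^\beta$ and counterterm $-jS_1$. The statistics of the $\xi^\alpha$ are chosen so that the net number of copies in this sector is $-j$, as in Ref. [9].

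At $J=0$, this sector is the coefficient of $\epsilon$ in $S[\phi+e_\alpha\xi^\alpha+\epsilon\lambda]$, where $e_\alpha e_\beta=\omega_{\alpha\beta}\epsilon$ and $\epsilon^2=\epsilon e_\alpha=0$. Like other theories of algebra-valued fields [21], it inherits the symmetries of $S$.

We determine the $x_j$ recursively from

$$
1+\sum_{i\mid j,\ i\ge N}i\,x_i^{\,j/i}=0\qquad(j\ge N).\tag{4.5}
$$

The left-hand side is the total coefficient of $\hbar^jW_{j+1}$. Each order receives contributions from finitely many blocks, and their sum gives exactly

$$
\ln Z=\sum_{L=0}^N\hbar^{L-1}W_L .\tag{4.6}
$$

The price is an infinite tower with complex couplings, in which only the sum over all blocks terminates.

## V. DISCUSSION

The restriction of LM theories to one loop can be lifted. For every $N$, the local action (2.5) has finitely many fields and terminating Green functions. Its physical Green functions are exactly the $N$-loop truncation of those of YM theory or Einstein gravity, at any temperature. For $N=1$ we recover the undoubled connected functions of Ref. [9]. For $N\ge2$ the theory retains effects absent from the earlier LM theories, such as the interaction pressure in Eq. (2.21), while finitely many counterterms still suffice.

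The construction has several limitations.

- Ultraviolet finiteness has been shown for correlators with one hatted operator, which represent all the Green functions of the usual theory. It has not been shown for arbitrary correlators of the auxiliary fields.
- The physical Green functions obey the Slavnov–Taylor identities, but we have not exhibited a BRST symmetry of $I_N$ itself.
- The pressure beyond one loop comes from the stress tensor $\hat T_{\mu\nu}$ and not from the partition function of $I_N$. Section IV shows in what sense this is unavoidable with finitely many fields.
- As in any truncation, the renormalization scheme is part of the definition of the theory.
- We make no claim of exact unitarity. The kinetic terms are indefinite, and the usual cutting relations are inherited only through $N$ loops.

It remains open whether the number of multiplets can be made to grow more slowly than $N^2$.

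## References

[1] G. 't Hooft and M. Veltman, Ann. Inst. H. Poincaré A **20**, 69 (1974).

[2] M. H. Goroff and A. Sagnotti, Nucl. Phys. B **266**, 709 (1986); A. E. M. van de Ven, Nucl. Phys. B **378**, 309 (1992).

[3] J. Gomis and S. Weinberg, Nucl. Phys. B **469**, 473 (1996).

[4] K. S. Stelle, Phys. Rev. D **16**, 953 (1977).

[5] J. F. Donoghue, Phys. Rev. D **50**, 3874 (1994).

[6] D. G. C. McKeon and T. N. Sherry, Can. J. Phys. **70**, 441 (1992).

[7] F. T. Brandt, J. Frenkel and D. G. C. McKeon, arXiv:1810.10673.

[8] F. T. Brandt, J. Frenkel, S. Martins-Filho, D. G. C. McKeon and G. S. S. Sakoda, Can. J. Phys. **100**, 139 (2022), arXiv:2105.00318.

[9] F. T. Brandt and S. Martins-Filho, Ann. Phys. **453**, 169323 (2023); D. G. C. McKeon, F. T. Brandt and S. Martins-Filho, Eur. Phys. J. C **84**, 399 (2024).

[10] D. G. C. McKeon, F. T. Brandt, J. Frenkel and S. Martins-Filho, Ann. Phys. **434**, 168659 (2021); F. T. Brandt, J. Frenkel, S. Martins-Filho and D. G. C. McKeon, arXiv:2610.21706.

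[11] G. Parisi and Y.-S. Wu, Sci. Sin. **24**, 483 (1981).

[12] F. Di Renzo, E. Onofri, G. Marchesini and P. Marenzoni, Nucl. Phys. B **426**, 675 (1994).

[13] D. Benedetti, I. Chevyrev and R. Gurau, arXiv:2603.10761.

[14] F. Finster and J. Tolksdorf, arXiv:1201.5497.

[15] O. Penrose, in *Statistical Mechanics: Foundations and Applications*, edited by T. A. Bak (Benjamin, New York, 1967).

[16] M. Le Bellac, *Thermal Field Theory* (Cambridge University Press, 1996).

[17] J. I. Kapusta, Nucl. Phys. B **148**, 461 (1979).

[18] P. Arnold and C. Zhai, Phys. Rev. D **50**, 7603 (1994).

[19] M. Khovanov, V. Ostrik and Y. Kononov, arXiv:2011.14758.

[20] M. Kontsevich and A. Odesskii, arXiv:2306.02178.

[21] C. Cutler and R. M. Wald, Class. Quantum Grav. **4**, 1267 (1987).
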